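# Boosting forever is Bayes consistent: benign overfitting of AdaBoost with decision trees in fixed dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that AdaBoost with large decision trees and a vanishing learning rate can be run indefinitely, fit every noisy training label, and still converge to the Bayes risk. This holds in every fixed dimension $d\ge2$, for every bounded feature density and every conditional law of the label. The overfitted score, divided by its minimum training margin and clipped, consistently estimates $\mathbb E[Y\mid X]$. The proof has two parts. First, for a general VC class, label noise limits the achievable margin, and every voting classifier that approaches this limit is asymptotically Bayes optimal. Second, decision trees attain the limit.

## 1. Introduction

### 1.1 The question and previous work

AdaBoost [9] often generalizes well when it is run long after the training error has reached zero. Can it be Bayes consistent in this regime when a constant fraction of the labels is noise? This was debated by Mease and Wyner [16] and Bickel and Ritov [5]. Wyner, Olson, Bleich and Mease [24] conjectured that boosting large trees produces a "spiked-smooth" classifier, which fits the noise only very locally.

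The best previous results are as follows.

* **Early stopping.** AdaBoost is consistent if it is stopped early (Jiang [12], Zhang and Yu [25], Bartlett and Traskin [2]). Jiang also gives examples in which running it forever is inconsistent.
* **Margin bounds.** These run from Schapire, Freund, Bartlett and Lee [18] to Høgsgaard and Larsen [11] and Høgsgaard [10]. They bound the risk up to constant factors, so they do not show that the excess risk of a noisy interpolator vanishes.
* **Interpolating AdaBoost in linear models.** Chinot, Kuchelmeister, Löffler and van de Geer [8] prove consistency when the weak classifiers are independent, anti-concentrated coordinates and the fraction of wrong labels tends to zero. Stojanovic, Donhauser and Yang [20] allow constant random noise, for a sparse linear target and $p\gg n$ Gaussian features. Liang and Sur [14] treat $p\asymp n$, where consistency fails.
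* **Recent work on norms other than $\ell_2$.** Su, Li and Liu [21] analyse least-squares boosting with Gaussian dictionaries and list adaptive trees as an open problem. Barzilai and Shamir [3] handle independent non-Gaussian coordinates for $\ell_q$ interpolation with $q>1$. They show that benign overfitting can fail for $\ell_1$, which is the norm relevant to boosting.
* **Forests.** Arnould, Boyer and Scornet [1] prove consistency of interpolating median forests, whose splits ignore the labels.

To my knowledge, no consistency theorem was known for boosted trees that interpolate noisy labels.

### 1.2 Setting

Let $(X_i,Y_i)_{i\le n}$ be i.i.d. copies of $(X,Y)$, with $Y\in\{\pm1\}$. Put
$$\eta(x)=\mathbb E[Y\mid X=x],\qquad R=\mathbb E[1-\eta(X)^2].$$
Let $H$ be a class of $\pm1$-valued functions that is closed under negation. Define
$$\operatorname{mar}(f)=\min_{i\le n}Y_if(X_i),\qquad \gamma^*=\max_{f\in\operatorname{conv}H}\operatorname{mar}(f).$$
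If $\operatorname{mar}(f)>0$, let $\hat\eta_f$ be $f/\operatorname{mar}(f)$ clipped to $[-1,1]$. Otherwise let $\hat\eta_f=0$. The norm $\|\cdot\|$ is that of $L^2(P_X)$. We make the usual measurability assumptions.

**AdaBoost with learning rate $\nu$** starts from $F_0=0$. In round $t$ it does the following.

1. Form probability weights $D_t(i)\propto e^{-Y_iF_{t-1}(X_i)}$.
2. Choose any $h_t\in H$ whose edge $r_t=\sum_iD_t(i)Y_ih_t(X_i)$ is at least $1-\nu$ times the largest edge in $H$.
3. Set $F_t=F_{t-1}+s_th_t$, with any finite step $s_t\in[\nu r_t,\ \nu\operatorname{artanh}r_t]$.

The left endpoint is the step used in [8]. The right endpoint is the Freund–Schapire step with shrinkage $\nu$.

Let $\mathcal T_k$ be the class of $\pm1$-valued axis-parallel decision trees on $[0,1]^d$ with at most $k$ leaves. Let $\mathcal T_{k,\delta}$ consist of those whose leaves have all sides at most $\delta$.

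### 1.3 Results

**Theorem 1.** Fix $d\ge2$. Let $X$ have a bounded density on $[0,1]^d$, and let $\eta$ be arbitrary. Run AdaBoost with $H=\mathcal T_{k,\delta}$, where $L=n/k$ and, as $n\to\infty$,
$$L\to\infty,\qquad L\le\frac{(\log n)^{d-1}}{(\log\log n)^{d+1}},\qquad n^{-1/(2d)}\le\delta\to0,\qquad \nu\to0 .$$
Let $T_n$ satisfy $T_n\nu/(L\log n)\to\infty$.

**(a) Interpolation.** With probability tending to one, $F_T$ classifies every training point correctly for all $T\ge T_n$.

**(b) Consistency.** We have $\mathbb E\sup_{T\ge T_n}\|\hat\eta_{F_T}-\eta\|^2\to0$. In particular, the risk of $\operatorname{sign}F_T$ converges in probability to the Bayes risk, uniformly over $T\ge T_n$.

**(c) Exact margin.** There is a constant $c_d\in(0,\infty)$, depending only on $d$, such that $\sqrt L\,\gamma^*\to c_d/\sqrt R$ in probability. The limit is $\infty$ if $R=0$.

**(d) Fixed learning rate.** If $\nu\in(0,1/10]$ is instead fixed, then (a) still holds, and the limit superior of the expectation in (b) is at most $C_d(\log(1/\nu))^{-1/6}$.

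If $X$ has independent coordinates and $|\eta|$ is constant, all of this also holds for unrestricted trees, $H=\mathcal T_k$. This covers an arbitrary decision boundary with uniform label noise.

For example, the single choice $k=\lceil n/\sqrt{\log n}\rceil$, $\delta=\nu=1/\log n$ and any $T\ge(\log n)^3$ works for all these distributions and all $d\ge2$.

Part (b) is a precise form of the spiked-smooth picture: $\hat\eta_{F_T}$ equals $Y_i$ at every training point, yet it converges to $\eta$ in $L^2$. The usual logistic transform of $F_T$ is observed to diverge to $0$ or $1$ [16]. Part (b) shows that the class probabilities can still be recovered from the score.

The condition $d\ge2$ is needed. For $d=1$, with thresholds at midpoints between sample points, every interpolating vote is the nearest-neighbour rule. That rule is inconsistent when $|\eta|$ is a constant in $(0,1)$.

Theorem 1 rests on a general principle. For a finite measure $\mu$, let $W_\mu$ be the centred Gaussian process with covariance $\int hh'\,d\mu$. Write $|\mu|$ for the total mass and $w(H,\mu)=\mathbb E\sup_{h\in H}W_\mu(h)$.

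**Theorem 2.** Let $H=H_n$ have VC dimension at most $V=V_n$, where $V\to\infty$ and $V/n\to0$. The law of $(X,Y)$ is arbitrary and may depend on $n$. Suppose that $\ell=\ell_n\ge b_0\sqrt V$ for a constant $b_0>0$, and that for every fixed $\varepsilon>0$,
$$w\big(H,(1-\eta^2+\varepsilon)P_X\big)\le(1+o(1))\,\ell\sqrt{R+\varepsilon}. \tag{W}$$

**(a)** If $\liminf R>0$, then $\gamma^*\le(1+o_P(1))\,\ell/\sqrt{nR}$.

**(b)** Fix $\Delta\in(0,1)$. Let $f\in\operatorname{conv}H$ be any function of the sample such that, with probability tending to one,
$$\operatorname{mar}(f)\ge\gamma:=\frac{\ell}{\sqrt{n(R+\Delta)}}.$$
Then $\limsup_n\mathbb E\|\hat\eta_f-\eta\|^2\le C(\log(1/\Delta))^{-1/6}$, where $C$ depends only on $b_0$.

For a finite class, (W) always holds with $\ell=\sqrt{2\log|H|}$. So if $1\ll\log|H|\ll n$, then under any distribution, a vote with margin at least $\sqrt{2\log|H|/(n(R+o(1)))}$ is Bayes consistent. No independence among the weak classifiers is required.

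**Scope.** Theorem 1 concerns large trees and a nearly exact weak learner. It does not cover greedy CART, trees of bounded size, or the learning rate $\nu=1$, and it gives no rate in $n$.

## 2. Tools

We use the following known facts.

**Gaussian width.** The map $\mu\mapsto w(H,\mu)$ is increasing and subadditive, because $W_{\mu+\mu'}$ is a sum of independent copies of $W_\mu$ and $W_{\mu'}$. Dudley's bound for VC classes [23, Ch. 8] gives
$$w(H,\mu)\le C\sqrt{V|\mu|}. \tag{1}$$

**A margin bound** [11, Theorem 1]. For a class of VC dimension at most $V$, the following holds with probability at least $1-\delta'$. For all $\theta\in(0,1]$ and all $f$ in the convex hull with $\operatorname{mar}(f)>\theta$,
$$P(Yf(X)\le0)\le C\Big(\frac{\log x\,(\log\log x)^2}{x}+\frac{\log(e/\delta')}{n}\Big),\qquad x=\frac{n\theta^2}V,$$
where logarithms are truncated below at $1$. We need only the consequence that, with probability at least $1-e^{-V}$, for all such $\theta$ and $f$,
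$$P(Yf(X)\le0)\le C\big(V/(n\theta^2)\big)^{7/8}. \tag{2}$$

**Uniform deviations.** Let $n\le M\le2n$ and $\kappa=V\log(eM/V)$. By Sauer's lemma, $H$ has at most $e^\kappa$ patterns on $M$ points. Symmetrization then gives, for $m\le M$ and any fixed function $\varphi$ with $|\varphi|\le7$,
$$\mathbb E\sup_{h,h'\in H}\Big|\sum_{i\le m}\varphi(X_i,Y_i)\mathbf 1\{h(X_i)\ne h'(X_i)\}-m\,\mathbb E\big[\varphi\,\mathbf 1\{h\ne h'\}\big]\Big|\le C\sqrt{\kappa M}. \tag{3}$$

**Soft maxima.** We follow Chatterjee [6, 7]. Put $\beta=(\kappa/M)^{1/3}$. Since $V/n\to0$, we have $\beta\to0$ and
$$\kappa/\beta+\beta^2M+\beta\sqrt{\kappa M}=o(\sqrt{Vn}). \tag{4}$$
Let $A\subset\{\pm1\}^M$ with $|A|\le e^\kappa$. The soft maximum $\operatorname{smax}(x)=\beta^{-1}\log\sum_{h\in A}e^{\beta x_h}$ lies between $\max x$ and $\max x+\kappa/\beta$. For centred Gaussian vectors $W,W'$ indexed by $A$, Gaussian interpolation [6] gives
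$$\mathbb E\operatorname{smax}(x+W)-\mathbb E\operatorname{smax}(x+W')\le\frac\beta4\max_{h,h'}\big[\mathbb E(W_h-W_{h'})^2-\mathbb E(W'_h-W'_{h'})^2\big]. \tag{5}$$

For $z\in\mathbb R^M$ and $a\in[0,\infty)^M$, define
$$\Phi_a(z)=\mathbb E\operatorname{smax}\big((\langle z+G,h\rangle)_{h\in A}\big),\qquad G\sim N(0,\operatorname{diag}a).$$
This function is convex in $z$, and $\Phi_a(z)\ge\max_{h\in A}\langle z,h\rangle$. Put $\operatorname{dev}(x)=\max_{h,h'\in A}\sum_{j:h_j\ne h'_j}x_j$. Then (5) gives
$$\Phi_a(z)\le\Phi_{a'}(z)+\beta\operatorname{dev}(a-a'). \tag{6}$$

**Lemma 3.** Let $\xi$ be a centred random vector with $\|\xi\|_1\le4$ and $\operatorname{Cov}\xi\preceq\operatorname{diag}q$, where $\|q\|_1\le4$. Then
$$\mathbb E\,\Phi_a(z+\xi)\le\Phi_{a+q}(z)+C\beta^2.$$

*Proof.* A partial derivative of $\Phi_a$ of order $r\le4$ is $\beta^{r-1}$ times an average of joint cumulants of signs. It is therefore $O(\beta^{r-1})$. Taylor's formula and convexity give
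$$\mathbb E\Phi_a(z+\xi)\le\Phi_a(z)+\tfrac12\sum_jq_j\partial_j^2\Phi_a(z)+C\beta^2 .$$
By the heat equation, $s\mapsto\Phi_{a+sq}(z)$ has derivative $\frac12\sum_jq_j\partial_j^2\Phi_a(z)$ at $s=0$, and its second derivative is $O(\beta^3)$. The claim follows. ∎

**Lemma 4.** Let $A$ be the set of patterns of $H$ on $X_1,\dots,X_M$, and let $v_j=Y_j-\eta(X_j)$. Let $a_j=a(X_j)$ for a fixed function $0\le a\le6$. Then
$$\mathbb E\,\Phi_a(v)\le w\big(H,M(1-\eta^2+a)P_X\big)+o(\sqrt{Vn}).$$

*Proof.* Put $a^*=1-\eta^2+a$ and condition on the $X_j$. Applying Lemma 3 once for each coordinate gives $\mathbb E\Phi_a(v)\le\Phi_{a^*}(0)+C\beta^2M$.

Choose one representative in $H$ for each pattern. Use (5) to compare $\Phi_{a^*}(0)$ with the soft maximum of $W_{Ma^*P_X}$ over these representatives. By (3), the expected error is at most $C\beta\sqrt{\kappa M}$. Now apply (4). ∎

The next lemma handles a martingale whose variance is random and is controlled only through $\operatorname{dev}$. It adapts the device of completing the variance with a Gaussian (see, e.g., [4]).

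**Lemma 5.** Let $\xi^1,\dots,\xi^m$ be martingale differences that satisfy the hypotheses of Lemma 3 conditionally on the past, with predictable vectors $q^t$. Let $A$, $z$, $a$ and $b\ge0$ be known at time $0$. If $Q:=\sum_tq^t\le a$ coordinatewise, then
$$\mathbb E\,\Phi_a\Big(z+\sum_t\xi^t\Big)\le\mathbb E\,\Phi_{a+b}(z)+\beta\,\mathbb E\operatorname{dev}(Q-b)+C\beta^2m .$$

*Proof.* The vectors $a^t=a+b-\sum_{s\le t}q^s$ are nonnegative and predictable. Put $z^t=z+\sum_{s\le t}\xi^s$. By (6),
$$\Phi_a(z^m)\le\Phi_{a^m}(z^m)+\beta\operatorname{dev}(Q-b).$$
By Lemma 3, $\mathbb E\Phi_{a^t}(z^t)\le\mathbb E\Phi_{a^{t-1}}(z^{t-1})+C\beta^2$ for each $t$. Sum over $t$. ∎

## 3. Proof of Theorem 2

Throughout, $v_j=Y_j-\eta(X_j)$. Note that $v_jY_j\in[0,2]$ and $\mathbb E\,v_jY_j=R$.

### Part (a)

For $f\in\operatorname{conv}H$,
$$\operatorname{mar}(f)\sum_{i\le n}v_iY_i\le\sum_{i\le n}v_if(X_i)\le\sup_{h\in H}\sum_{i\le n}v_ih(X_i).$$
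By Lemma 4 and (W), the right side has mean at most $(1+o(1))\ell\sqrt{nR}$. By the Efron–Stein inequality its standard deviation is $O(\sqrt n)=o(\ell\sqrt n)$. Finally, $\sum_iv_iY_i=nR+O_P(\sqrt n)$. ∎

### Part (b)

We hide a small test sample among the training points. We then reveal the test points one at a time, each with the sign of the error that $f$ makes there. One bit per point is too little information to locate the next test point. The compensator of the revealed sequence therefore sits almost entirely on training points, where the margin is known. A large test error would then make a martingale correlate with $f$ more strongly than (W) allows.

Hiding a sample inside a larger one is in the spirit of [19]. The aim of bounding all near-optimal interpolators with a sharp constant comes from the Gaussian theory of [13].

We may assume $\Delta\le1/e$, since otherwise the bound is trivial. Fix
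$$\tau=(\log(1/\Delta))^{-1/6},\qquad\rho=\Delta^{1/2},\qquad K=\Delta^{-1/4},\qquad J=\lceil4K/\tau^2\rceil .$$
Then $\tau\le1$ and $\log K=1/(4\tau^6)$. Both $K\rho$ and $\Delta/\rho$ are at most $C\tau^2$. Put $N=J\lfloor\rho n/J\rfloor$ and $M=n+N$. Constants $C$ depend only on $b_0$, while $o(\cdot)$ terms may depend on $\Delta$.

**Step 1: normalization and a moment bound.** Write $S$ for the training sample. Consider the class $H'=\{(x,y)\mapsto yh(x):h\in H\}\cup\{1\}$, which has VC dimension at most $V+1$, with all labels equal to $+1$. Let $\mathcal G$ be the event that $\operatorname{mar}(f)\ge\gamma$ and that (2) holds for $H'$. Then $P(\mathcal G)\to1$.

Set $u=f/\operatorname{mar}(f)$ on $\mathcal G$ and $u=0$ otherwise. In both cases $\gamma u\in\operatorname{conv}H$.

On $\mathcal G$, for $0<s\le1/\gamma$, the function $\gamma(yu(x)+s)/(1+s\gamma)$ lies in $\operatorname{conv}H'$ and exceeds $s\gamma/2$ on $S$. Since $\gamma^2\ge b_0^2V/(2n)$, inequality (2) gives
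$$P(Yu(X)\le-s\mid S)\le Cs^{-7/4}.$$
For $s>1/\gamma$ this probability is zero. Hence the loss $\lambda=(1-Yu(X))_+$ at a fresh point satisfies
$$\mathbb E\lambda^{3/2}\le C. \tag{7}$$

Let $\sigma(x)=1$ if $u(x)\ge\eta(x)$, and $\sigma(x)=-1$ otherwise. Define
$$g=(1-\tau)\eta+\tau\sigma\in[-1,1],\qquad \mathcal E=\mathbb E\big[(1-\sigma\eta)\,|u-\eta|\,(X)\big].$$
The clipped version of $u$ differs from $\eta$ by at most $|u-\eta|$, and also by at most $1-\sigma\eta$. Therefore
$$\mathbb E\|\hat\eta_f-\eta\|^2\le\mathcal E+o(1),$$
and it suffices to prove $\mathcal E\le C\tau+o(1)$.

At a fresh point, direct computation gives
$$\mathbb E\big[(Y-g(X))(Y-u(X))\big]=R+\tau\mathcal E,\qquad \mathbb E\big[(Y-g(X))^2\mid X,S\big]\le1-\eta(X)^2+4\tau^2. \tag{8}$$

**Step 2: the hidden test sample.** Draw $M$ i.i.d. pairs $(X_j,Y_j)$. Independently, draw a uniformly random sequence $I_1,\dots,I_N$ of distinct indices. Let $S$ consist of the remaining $n$ pairs, in their original order. The $N$ selected pairs are i.i.d. and independent of $S$.

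Put $\sigma_t=\sigma(X_{I_t})$. Let $\mathcal F_0$ be generated by all $M$ pairs, and let $\mathcal F_t$ be generated by $\mathcal F_0$ and $(I_s,\sigma_s)_{s\le t}$. Define
$$p_t(j)=P(I_t=j\mid\mathcal F_{t-1}).$$

Given $\mathcal F_0$, the sequence $(I_t,\sigma_t)_{t\le N}$ has entropy at least $\log(M!/n!)\ge N\log n$. In the chain rule, the signs contribute at most $N\log2$. Thus
$$\sum_t\mathbb E\log\big(Mp_t(I_t)\big)\le N\log(2M/n)\le N\log4 .$$
The negative part of each logarithm has mean at most $1/e$, because $x\log(1/x)\le1/e$. So the positive parts have total mean at most $2N$.

Call time $t$ *discarded* if $Mp_t(I_t)>K$. Markov's inequality gives
$$\sum_tP(t\text{ is discarded})\le2N/\log K=8N\tau^6. \tag{9}$$

Let $\omega_t=0$ if $t$ is discarded, and $\omega_t=Y_{I_t}-g(X_{I_t})$ otherwise. Then $\omega_t$ is $\mathcal F_t$-measurable and $\omega_tY_{I_t}\in[0,2]$. With $e_j$ the basis vectors of $\mathbb R^M$, define
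$$\xi^t=\mathbb E[\omega_te_{I_t}\mid\mathcal F_{t-1}]-\omega_te_{I_t},\qquad c=\sum_t\mathbb E[\omega_te_{I_t}\mid\mathcal F_{t-1}].$$
The discarding rule ensures that $0\le c_jY_j\le2KN/M\le2K\rho$.

Write $u_j=u(X_j)$ and $\lambda_j=(1-Y_ju_j)_+$. We estimate in two ways the mean of
$$\Xi=\Big\langle v+\sum_t\xi^t,\ (u_j)_j\Big\rangle=\sum_jv_ju_j+\sum_jc_ju_j-\sum_t\omega_tu_{I_t}.$$

**Step 3: lower bound.** The test points contribute mean zero to $\sum_jv_ju_j$. On $\mathcal G$, each training point contributes at least $v_jY_j$. Hence
$$\mathbb E\sum_jv_ju_j\ge nR-o(n).$$

Next, $c_ju_j\ge c_jY_j-2K\rho\lambda_j$. At a training point, $\lambda_j$ equals $0$ on $\mathcal G$ and $1$ off $\mathcal G$. By (7), it follows that $\mathbb E\sum_j\lambda_j\le CN+o(n)$. Also $\mathbb E\sum_jc_jY_j=\mathbb E\sum_t\omega_tY_{I_t}$, because the labels are $\mathcal F_0$-measurable. Therefore
$$\mathbb E\,\Xi\ge nR+\mathbb E\sum_t\omega_t(Y_{I_t}-u_{I_t})-CN\tau^2-o(n).$$

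Without discarding, the middle term would equal $N(R+\tau\mathcal E)$ by (8). A discarded summand equals $(1-Yg)(1-Yu)$ evaluated at the pair $I_t$, which is at most $2\lambda_{I_t}$. By Hölder's inequality, (7) and (9), discarding costs at most
$$2(8N\tau^6)^{1/3}(CN)^{2/3}\le CN\tau^2.$$
We conclude that
$$\mathbb E\,\Xi\ge MR+N\tau\mathcal E-CN\tau^2-o(n). \tag{10}$$

**Step 4: upper bound.** Let $A$ be the set of patterns of $H$ on the $M$ points. Put
$$q^t_j=\mathbb E[\omega_t^2\mathbf 1\{I_t=j\}\mid\mathcal F_{t-1}].$$
The pair $(\xi^t,q^t)$ satisfies the hypotheses of Lemma 3 conditionally on $\mathcal F_{t-1}$, and $q^t_j\le4K/M$.

Divide time into $J$ consecutive blocks of length $N/J$. Define
$$a_j=\frac{\tau^2N}{M},\qquad b_j=\frac N{JM}\big(1-\eta(X_j)^2+4\tau^2\big).$$
For each block, the sum $Q$ of the $q^t$ over that block satisfies $Q\le a$, by the choice of $J$.

We claim that $\mathbb E\operatorname{dev}(Q-b)\le C\sqrt{\kappa M}$. For $h,h'\in H$, let $U=\{x:h(x)\ne h'(x)\}$. Starting from $\sum_jQ_j\mathbf 1_U(X_j)$, make the following three replacements, with $t$ ranging over the block. In each one, the largest decrease over all pairs $h,h'$ has mean at most $C\sqrt{\kappa M}$.

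1. Replace it by $\sum_t\omega_t^2\mathbf 1_U(X_{I_t})$. The difference is a martingale with increments at most $4$. Apply Azuma's inequality given $\mathcal F_0$, with a union bound over at most $e^{2\kappa}$ pairs of patterns.
2. Replace this by $(N/J)\int_U(1-\eta^2+4\tau^2)\,dP_X$. Here use $\omega_t^2\le(Y_{I_t}-g(X_{I_t}))^2$, then (3) conditionally on $S$, and then (8).
3. Replace this by $\sum_jb_j\mathbf 1_U(X_j)$, using (3).

This proves the claim.

Now apply Lemma 5 to the blocks, from the last to the first. Since $\gamma u\in\operatorname{conv}H$ and $J$ is fixed, (4) gives
$$\gamma\,\mathbb E\,\Xi\le\mathbb E\,\Phi_a\Big(v+\sum_t\xi^t\Big)\le\mathbb E\,\Phi_{a+Jb}(v)+o(\sqrt{Vn}).$$
By Lemma 4, the right side is at most $w(H,\mu)+o(\sqrt{Vn})$, where
$$\mu=\big[(M+N)(1-\eta^2)+5\tau^2N\big]P_X\le n\big[(1+2\rho)(1-\eta^2)+5\tau^2\rho\big]P_X .$$
Apply (W), divide by $\gamma$, and use $\sqrt{xy}\le(x+y)/2$. This gives
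$$\mathbb E\,\Xi\le n\sqrt{(R+\Delta)\big((1+2\rho)R+5\tau^2\rho\big)}+o(n)\le n(1+\rho)R+\frac n2\big(\Delta+5\tau^2\rho\big)+o(n).$$
Since $\Delta\le C\rho\tau^2$ and $N=\rho n-O(1)$, we obtain
$$\mathbb E\,\Xi\le MR+CN\tau^2+o(n). \tag{11}$$

The leading terms of (10) and (11) cancel. What remains is $\mathcal E\le C\tau+o(1)$. ∎

## 4. The Gaussian width of decision trees

The pattern of a tree on $m$ given points is determined by its shape, its split coordinates, its leaf signs, and the number of points in each leaf. Indeed, the leaf counts determine how many points go left at every node. Allowing empty leaves, $\mathcal T_k$ therefore has at most
$$(8d)^k\binom{m+k}k\le\big(8de(1+m/k)\big)^k$$
patterns. So its VC dimension is at most $C_dk$. By (1),
$$c_d:=\sup_{k\ge1}\frac{w(\mathcal T_k,\mathrm{Leb})}{\sqrt k}\in(0,\infty).$$

**Proposition 6.** Let $\mu$ be a finite, absolutely continuous measure on $[0,1]^d$.

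(i) If $\mu$ is a product measure, then $w(\mathcal T_k,\mu)\le c_d\sqrt{k|\mu|}$.

(ii) In general, if $k\to\infty$ and $\delta\to0$, then $w(\mathcal T_{k,\delta},\mu)\le c_d\sqrt{k|\mu|}+o(\sqrt k)$.

*Proof.* (i) The coordinatewise distribution functions map $\mu/|\mu|$ to Lebesgue measure. Up to null sets, they map trees to trees.

(ii) Fix $\varepsilon>0$. Choose disjoint closed boxes $B_1,\dots,B_r$ and a measure $\mu'$ supported on them, with constant density on each, such that $\mu-\mu'$ has total variation at most $\varepsilon$. By monotonicity, subadditivity and (1), replacing $\mu$ by $\mu'$ costs at most $C_d\sqrt{k\varepsilon}$.

For small $\delta$, each leaf meets at most one $B_i$. A tree in $\mathcal T_{k,\delta}$ then restricts to trees on the $B_i$ with $k_i$ leaves, where $\sum_ik_i\le k$. For fixed $(k_i)$, part (i) bounds the expected supremum by
$$\sum_ic_d\sqrt{k_i\mu'(B_i)}\le c_d\sqrt{k|\mu'|}.$$
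There are at most $k^r$ choices of $(k_i)$. By Gaussian concentration, maximizing over them adds at most $\sqrt{2|\mu'|r\log k}=o(\sqrt k)$. Let $\varepsilon\to0$. ∎

Thus (W) holds with $\ell=c_d\sqrt k$ in both settings of Theorem 1.

## 5. Trees attain the limit

**Proposition 7.** Under the assumptions of Theorem 1, for every $\Delta>0$,
$$P\Big(\gamma^*\ge\frac{c_d}{\sqrt{L(R+\Delta)}}\Big)\to1 .$$

We build nearly optimal trees on small boxes and then average over many aspect ratios. Boxes of equal volume and very different shapes barely overlap, so their errors at a given point are nearly independent. This is where $d\ge2$ enters. The same geometry underlies Roth's method in discrepancy theory [17] and variance bounds for forests [1, 15].

### 5.1 A local rule

Cut the unit cube into a regular grid $\Lambda$ of subcubes, called *atoms*. We identify $\mathbb R^\Lambda$ with the functions that are constant on atoms.

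**Lemma 8.** For every $\varepsilon>0$ there exist $k_1\ge2d+1$, a grid $\Lambda$, and an odd map $\psi:\mathbb R^\Lambda\to\mathbb R^\Lambda$ with bounded derivatives of all orders, such that:

* $\psi(z)\in\operatorname{conv}\mathcal T_{k_1}$ for all $z$;
* for $W\sim N(0,|\Lambda|^{-1}I)$, the number $\chi=\mathbb E\,\partial_\alpha\psi_\alpha(W)$ is the same for all atoms $\alpha$, and $\chi\ge(c_d-\varepsilon)\sqrt{k_1}$.

*Proof.* Choose $k_0$ and a finite class $H_0\subset\mathcal T_{k_0}$, closed under negation and with rational thresholds, such that $w(H_0,\mathrm{Leb})\ge(c_d-\varepsilon/2)\sqrt{k_0}$.

Cut the cube into $s^d$ equal subcubes, where $s\ge2$, and place an arbitrary rescaled member of $H_0$ in each. The resulting class has width at least $(c_d-\varepsilon/2)\sqrt{s^dk_0}$. Its members are constant on the atoms of some grid $\Lambda$.

Let $H_1$ be the closure of this class under cyclic shifts of $\Lambda$. A shifted $s$-grid has at most $(s+1)^d$ boxes. So $H_1\subset\mathcal T_{k_1}$ with $k_1=(s+1)^dk_0$.

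Let $\psi(z)$ be the mean of $h\in H_1$ under weights proportional to $e^{\beta_0\langle z,h\rangle}$. This map is odd and has bounded derivatives. By shift invariance, $\chi$ does not depend on $\alpha$. Gaussian integration by parts gives
$$\chi=\mathbb E\langle W,\psi(W)\rangle\ge w(H_1,\mathrm{Leb})-\beta_0^{-1}\log|H_1|.$$
Take $s$ large, and then $\beta_0$ large. ∎

### 5.2 Proof of Proposition 7

Fix $0<\varepsilon<\min(1,c_d)$, and take $k_1,\Lambda,\psi,\chi$ from Lemma 8. Put
$$m=k_1L(R+4\varepsilon),$$
so that $m\to\infty$. Implied constants may depend on $\varepsilon$, $d$ and the distribution. Let $p\le p_\infty$ be the density of $X$, and let $p^\pm=p(1\pm\eta)/2$.

Each box $B$ inherits $|\Lambda|$ atoms by rescaling. For an atom $\alpha$, let $\eta_\alpha=\mathbb E[Y\mid X\in\alpha]$, taken to be $0$ if $P_X(\alpha)=0$. Call $B$ *good* if each of its atoms satisfies
$$nP_X(\alpha)(1-\eta_\alpha^2)\le m/|\Lambda| .$$

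Let $\Gamma(x,y)=4xy/(x+y)$, with $\Gamma(0,0)=0$. This function is $4$-Lipschitz in each variable, and $\int\Gamma(p^+,p^-)=R$. A box $B$ of volume $|B|$ is good exactly when
$$\Gamma(\operatorname{avg}_\alpha p^+,\operatorname{avg}_\alpha p^-)\le\frac m{n|B|}\quad\text{for all its atoms }\alpha.$$
In particular, every box of volume at most $m/(np_\infty)$ is good.

**Step 1: many partitions into good boxes.** Choose a regular grid of cubes $Q$ and nonnegative functions $\bar p^\pm$, constant on each cube, such that
$$E:=|p^+-\bar p^+|+|p^--\bar p^-|\quad\text{satisfies}\quad\int E\le\frac{\varepsilon^2}{4|\Lambda|p_\infty}.$$
Let $u_Q$ be the value of $\Gamma(\bar p^+,\bar p^-)+\varepsilon$ on $Q$. Then $\sum_Qu_Q|Q|\le R+2\varepsilon$.

Put
$$D=\lceil(\log n)^{4d}\rceil,\qquad\mathcal A=\Big\{1,\dots,\Big\lfloor\frac{\log n}{2d\log D}\Big\rfloor\Big\}^{d-1}.$$
Then $|\mathcal A|\asymp(\log n/\log\log n)^{d-1}$.

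For $a\in\mathcal A$, cut each $Q$ into congruent boxes as follows. Along coordinate $i<d$, use $\lceil n^{1/(2d)}\rceil D^{a_i}\le2n^{1/d}$ pieces. Along coordinate $d$, use the least number of pieces that makes the number of boxes at least $nu_Q|Q|/m$. This last number is at least $n^{1/d-o(1)}$. So $Q$ contains $(1+o(1))nu_Q|Q|/m$ boxes. Each has volume at most $m/(nu_Q)$ and sides at most $\delta$.

If such a box $B$ is not good, then $\operatorname{avg}_\alpha E>\varepsilon/4$ on one of its atoms, and so $\int_BE\ge\varepsilon|B|/(4|\Lambda|)$. Hence these boxes have total volume at most $\varepsilon/p_\infty$. Cut each of them into $\lceil np_\infty|B|/m\rceil$ equal slabs, which are good. This adds at most $\varepsilon n/m$ boxes.

We obtain a tree partition $\Pi_a$ into good boxes. For large $n$,
$$k_1|\Pi_a|\le\frac{k_1n}m\big(R+3\varepsilon+o(1)\big)\le(1-\varepsilon/6)k. \tag{12}$$
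For $a\ne a'$, the two grids differ by a factor of at least $D$ in some side length. So for $B\in\Pi_a$ and $B'\in\Pi_{a'}$,
$$P_X(B)=O(L/n),\qquad P_X(B\cap B')=O\big(L/(nD)\big). \tag{13}$$

**Step 2: a vote for each partition.** For $B\in\Pi_a$, define $Z^B\in\mathbb R^\Lambda$ by
$$Z^B_\alpha=m^{-1/2}\sum_{i\le n}(Y_i-\eta_\alpha)\mathbf 1\{X_i\in\alpha\}.$$
Let $\tilde Z^B$ be the same sum over $n-1$ points. It is centred. Because $B$ is good, its covariance is diagonal and at most $|\Lambda|^{-1}I$.

Independently for each $a$ and $B$, draw a centred Gaussian vector $G^B$ such that $\tilde Z^B+G^B$ has covariance exactly $|\Lambda|^{-1}I$. The summands of $\tilde Z^B$ have norm at most $2/\sqrt m$ and total variance at most $1$. Lindeberg's replacement argument and the oddness of $\psi$ therefore give, uniformly in $B$,
$$\mathbb E\,\psi_\alpha(\tilde Z^B+G^B)=O(m^{-1/2}),\qquad\mathbb E\,\partial_\alpha\psi_\alpha(\tilde Z^B+G^B)=\chi+O(m^{-1/2}).$$

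Define the deterministic offsets
$$b_\alpha=\mathbb E\,\psi_\alpha(\tilde Z^B+G^B)-\eta_\alpha\chi/\sqrt m=O(m^{-1/2}).$$
On the atom $\alpha$ of $B$, set $f_a=\psi_\alpha(Z^B+G^B)-b_\alpha$.

If $X_i\in\alpha$, then point $i$ contributes $(Y_i-\eta_\alpha)e_\alpha/\sqrt m$ to $Z^B$. A Taylor expansion in this contribution gives
$$\mathbb E[Y_if_a(X_i)\mid X_i,Y_i]=\chi/\sqrt m+O(1/m). \tag{14}$$

The indicator of an atom is the average of the constant $1$ and a tree with at most $2d+1\le k_1$ leaves. Hence, for some $\zeta=O(m^{-1/2})$, the restriction of $f_a/(1+\zeta)$ to each box is a mixture of trees with at most $k_1$ leaves. Take the product of these mixtures over the boxes and use (12). It follows that, with
$$f=\frac1{|\mathcal A|}\sum_{a\in\mathcal A}f_a,$$
the function $f/(1+\zeta)$ is a mixture of trees with at most $(1-\varepsilon/6)k$ leaves, all of side at most $\delta$.

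**Step 3: almost all margins are large.** Fix $i$ and condition on $(X_i,Y_i)$. Let $B_a\in\Pi_a$ be the box containing $X_i$. For another sample pair $(X_j,Y_j)$, define its *$a$-view* to be the pair itself if $X_j\in B_a$, and "empty" otherwise. Then $f_a(X_i)$ depends only on the $a$-views and on $G^{B_a}$.

For one pair, compare the joint law of its views with the product of their marginals. Put
$$\pi=\sum_{a\ne a'}\big[P_X(B_a\cap B_{a'})+P_X(B_a)P_X(B_{a'})\big].$$
On outcomes with at least two nonempty views, the two laws have combined mass at most $\pi$. Since their marginals agree, they differ in $L^1$ by at most $\pi$ on outcomes with exactly one nonempty view. Only the all-empty outcome remains, so their total variation distance is at most $2\pi$.

By (13), the joint law of $(f_a(X_i))_{a\in\mathcal A}$ is therefore within total variation distance
$$2n\pi=O\big(|\mathcal A|^2(L/D+L^2/n)\big)=o(1/L)$$
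of the product of its marginals. Since $|f_a|\le2$ for large $n$, Hoeffding's inequality and (14) give
$$P\big(Y_if(X_i)<(1-\varepsilon)\chi/\sqrt m\big)\le e^{-c|\mathcal A|/L}+o(1/L)=o(1/L).$$
The last step uses $|\mathcal A|/L\ge c(\log\log n)^2$ and $\log L\le d\log\log n$.

**Step 4: repairing the exceptions.** Call $i$ exceptional if $Y_if(X_i)<(1-\varepsilon)\chi/\sqrt m$. The expected number of exceptional points is $o(n/L)=o(k)$. So with probability tending to one there are at most $\varepsilon k/12$ of them.

The sample points almost surely have distinct first coordinates. In every tree of the mixture, isolate each exceptional point from the other sample points by two extra splits, and give its new leaf the correct label. The modified trees lie in $\mathcal T_{k,\delta}$. The mixture now has margin $1$ at the exceptional points and is unchanged at all other sample points. Therefore
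$$\gamma^*\ge\frac{(1-\varepsilon)\chi}{(1+\zeta)\sqrt m}\ge\frac{(1-\varepsilon)(c_d-\varepsilon)}{(1+\zeta)\sqrt{L(R+4\varepsilon)}}.$$
For $\varepsilon$ small enough in terms of $\Delta$, and $n$ large, this is at least $c_d/\sqrt{L(R+\Delta)}$. ∎

## 6. Proof of Theorem 1

By Section 4, Theorem 2 applies with $V=C_dk$, $\ell=c_d\sqrt k$, and $b_0$ depending only on $d$. Proposition 7 also covers $H=\mathcal T_k$, since $\mathcal T_{k,\delta}\subset\mathcal T_k$. Part (c) follows from Theorem 2(a) and Proposition 7.

It remains to check that AdaBoost nearly maximizes the margin. This is standard (see Telgarsky [22]), and we include the argument.

Suppose $\gamma^*>0$. Under any weights, the largest edge is at least $\gamma^*$. So $r_t\ge(1-\nu)\gamma^*$.

A step of size $s$ along a classifier with edge $r$ multiplies the exponential loss by $\cosh s-r\sinh s$. The logarithmic derivative of this factor is $\tanh(s-\operatorname{artanh}r)$. For $s\le\nu\operatorname{artanh}r$, concavity of $\tanh$ on $[0,\infty)$ bounds it by $-(1-\nu)r$. When $r=1$ the derivative is $-1$, and the same bound holds. Hence
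$$e^{-\operatorname{mar}(F_T)}\le\sum_ie^{-Y_iF_T(X_i)}\le n\exp\Big(-(1-\nu)^2\gamma^*\sum_{t\le T}s_t\Big).$$
Also $\sum_{t\le T}s_t\ge T\nu(1-\nu)\gamma^*$. So the normalized vote $f_T=F_T/\sum_{t\le T}s_t\in\operatorname{conv}H$ satisfies
$$\operatorname{mar}(f_T)\ge(1-\nu)^2\gamma^*-\frac{\log n}{T\nu(1-\nu)\gamma^*}.$$

By Proposition 7 and the choice of $T_n$, with probability tending to one,
$$\operatorname{mar}(f_T)\ge\big((1-\nu)^2-o(1)\big)\gamma^*>0\qquad\text{for all }T\ge T_n. \tag{15}$$
This proves (a), for both vanishing and fixed $\nu$.

Let $\hat T\ge T_n$ be the first round at which $\|\hat\eta_{F_T}-\eta\|^2$ is within $1/n$ of its supremum over $T\ge T_n$. Then $f_{\hat T}$ is a function of the sample, and $\hat\eta_{f_{\hat T}}=\hat\eta_{F_{\hat T}}$.

If $\nu\to0$, then (15) and Proposition 7 show that $f_{\hat T}$ satisfies the hypothesis of Theorem 2(b) for every $\Delta\in(0,1)$. Letting $\Delta\to0$ gives the first claim of (b). Whenever $\operatorname{mar}(F_T)>0$, the functions $F_T$ and $\hat\eta_{F_T}$ have the same sign. The excess risk of $\operatorname{sign}F_T$ is then at most $\|\hat\eta_{F_T}-\eta\|$, which gives the second claim.

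If $\nu\le1/10$ is fixed, then $R(1-\nu)^{-4}<R+6\nu$. So the hypothesis of Theorem 2(b) holds with $\Delta=6\nu$, and (d) follows. ∎

The proof uses AdaBoost only through (15). Parts (a) and (b) therefore hold for every algorithm that asymptotically maximizes the margin over these trees, with any tie-breaking.

## References

1. L. Arnould, C. Boyer, E. Scornet. Is interpolation benign for random forest regression? *AISTATS*, 2023.
2. P. Bartlett, M. Traskin. AdaBoost is consistent. *JMLR* 8, 2007.
3. D. Barzilai, O. Shamir. Benign overfitting for general norms and distributions. arXiv:2609.33675.
4. A. Belloni, R. Oliveira. A high dimensional central limit theorem for martingales, with applications to context tree models. Preprint, 2018.
5. P. Bickel, Y. Ritov. Response to Mease and Wyner: And yet it overfits. *JMLR* 9, 2008.
6. S. Chatterjee. An error bound in the Sudakov–Fernique inequality. Preprint, 2005.
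7. S. Chatterjee. A generalization of the Lindeberg principle. *Ann. Probab.* 34, 2006.
8. G. Chinot, F. Kuchelmeister, M. Löffler, S. van de Geer. AdaBoost and robust one-bit compressed sensing. arXiv:2105.02083.
9. Y. Freund, R. Schapire. A decision-theoretic generalization of on-line learning and an application to boosting. *J. Comput. Syst. Sci.* 55, 1997.
10. M. M. Høgsgaard. Tight generalization bound for AdaBoost. arXiv:2607.26838.
11. M. M. Høgsgaard, K. G. Larsen. Improved margin generalization bounds for voting classifiers. *COLT*, 2025. arXiv:2502.16462.
12. W. Jiang. Process consistency for AdaBoost, *Ann. Statist.* 32, 2004; and Boosting with noisy data: some views from statistical theory, *Neural Computation*, 2004.
13. F. Koehler, L. Zhou, D. Sutherland, N. Srebro. Uniform convergence of interpolators: Gaussian width, norm bounds and benign overfitting. *NeurIPS*, 2021.
14. T. Liang, P. Sur. A precise high-dimensional asymptotic theory for boosting and minimum-$\ell_1$-norm interpolated classifiers. *Ann. Statist.* 50, 2022.
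15. Y. Lin, Y. Jeon. Random forests and adaptive nearest neighbors. *JASA* 101, 2006.
16. D. Mease, A. Wyner. Evidence contrary to the statistical view of boosting. *JMLR* 9, 2008.
17. K. F. Roth. On irregularities of distribution. *Mathematika* 1, 1954.
18. R. Schapire, Y. Freund, P. Bartlett, W. S. Lee. Boosting the margin. *Ann. Statist.* 26, 1998.
19. T. Steinke, L. Zakynthinou. Reasoning about generalization via conditional mutual information. *COLT*, 2020.
20. S. Stojanovic, K. Donhauser, F. Yang. Tight bounds for maximum $\ell_1$-margin classifiers. arXiv:2212.03783.
21. Y. Su, J. Li, Y. Liu. When does $\ell_2$-boosting overfit benignly? arXiv:2605.06314.
22. M. Telgarsky. Margins, shrinkage, and boosting. *ICML*, 2013.
23. R. Vershynin. *High-Dimensional Probability*. Cambridge University Press, 2018.
24. A. Wyner, M. Olson, J. Bleich, D. Mease. Explaining the success of AdaBoost and random forests as interpolating classifiers. *JMLR* 18, 2017.
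25. T. Zhang, B. Yu. Boosting with early stopping: convergence and consistency. *Ann. Statist.* 33, 2005.
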